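# Exploration of Periodically Varying Graphs: A Short Proof of the Tight Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a periodically varying graph, an agent travels only by riding carriers that repeat fixed routes. Flocchini, Mans and Santoro determined what the agent must know in order to explore such a graph, and how many moves it needs when the routes are arbitrary, simple or circular. We give a short, self-contained proof of their theorem. The three lower bounds for equal periods follow from one pigeonhole argument, the three for unequal periods from one lemma on stars, and both algorithms from one procedure with four rules. No prime numbers are needed, and every explicit bound on the number of moves is matched or improved.

## 1 Introduction

The task of visiting every node of an unknown graph with a mobile agent goes back to Shannon's maze-solving machine [7]. In its classical form the graph is fixed and connected. A bus network is different, because a link can be used only while a vehicle is travelling along it.

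Flocchini, Mans and Santoro [4, 5] modelled such networks as *periodically varying graphs* (PV graphs). There are $n$ sites and $k$ carriers, and each carrier repeats a route of length at most $p$. The system is *homogeneous* if all routes have the same length and *heterogeneous* otherwise. The agent is always on a carrier and can change only when two carriers meet. Their results combine into the following statement.

**Main Theorem** (Flocchini, Mans and Santoro).

1. *Anonymous systems cannot be explored without an upper bound on $p$, even if $n$ and $k$ are known. Systems with site ids cannot be explored without either $n$ or an upper bound on $p$, even if $k$ is known. Both claims hold for homogeneous systems and unlimited memory.*
2. *Given only $B\ge p$, every feasible system can be explored in $(3k-2)B^2$ moves, and in $(3k-2)B$ moves if it is known to be homogeneous. Given only $n$, every feasible system with ids can be explored in $O(kp^2)$ moves, and in $O(kp)$ moves if it is homogeneous.*
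3. *With $B=O(p)$, these costs are optimal in the worst case for each class below. The lower bounds hold even if the agent knows the whole system.*

| Routes | Homogeneous | Heterogeneous |
|---|---|---|
| Arbitrary | $\Theta(kp)$ | $\Theta(kp^2)$ |
| Simple | $\Theta(kn^2)$ | $\Theta(kn^4)$ |
| Circular | $\Theta(kn)$ | $\Theta(kn^2)$ |

Later work has varied the model by letting the agent wait at sites [6], by adding dangerous sites [3], or by passing to general periodic temporal graphs [1]. We know of no proof of the theorem other than that of its authors. All comparisons below refer to the arXiv version [4].

Most of the work in [4] goes into part 3. Six constructions are analysed separately, and each must keep the carriers apart. For simple routes this takes arithmetic modulo a prime and four auxiliary claims. Part 2 uses two algorithms, each with its own analysis. We simplify the proof in three ways.

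- **Homogeneous carriers need not be kept apart.** They may travel together, provided that they fan out to $k$ private sites for one step in each period. The agent can then visit only one of those sites per period. Two constructions of [4] already have simultaneous private sites. We observe that this property alone gives the bound.
- **Heterogeneous carriers can all use the same sites.** For simple routes we translate an arbitrary Euler tour. For circular routes we let a fast carrier overtake slow ones on a single cycle.
- **One search serves both algorithms.** It is run once if $B$ is known, and with a doubling parameter if $n$ is known.

Several ideas are taken from [4]: the indistinguishability argument, private sites, a star of carriers with two nearby periods, separating carriers by translation or by delay, and depth-first search with doubling. The only outside results used are the Chinese remainder theorem and Euler's theorem that a connected digraph in which every in-degree equals the corresponding out-degree has an Euler tour.

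Two details of [4] need correction. One lower bound is stated for some parameters that admit no feasible system, and one memory bound omits a counter. We prove in Remarks 1 and 2 that both corrections are forced.

## 2 Model and Terminology

### 2.1 Periodically Varying Graphs

A system, or PV graph, has $n$ *sites* and $k\le n$ *carriers*. Carriers have distinct identifiers. Sites either have distinct identifiers or are *anonymous*. Each carrier $c$ has a *route* $\pi(c)=\langle x_0,\dots,x_{p(c)-1}\rangle$ of *period* $p(c)$, and is at site $x_{t\bmod p(c)}$ at time $t$. Positions in a route are numbered from $0$. Every site lies on some route, and it is *private* if it lies on only one. We write $p=\max_c p(c)$.

A route is *simple* if its $p(c)$ arcs $(x_j,x_{j+1})$, taken cyclically, are distinct and none is a loop. A simple route is *circular* if it is a cycle without repeated sites, or if it traverses each edge of a tree once in each direction. Thus $p\le n(n-1)$ for simple routes and $p\le 2(n-1)$ for circular ones.

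Two carriers *meet* at time $t$ if they are at the same site at that time. Carriers that meet at some time are *neighbours* in the *meeting graph*. Put $P=p$ for a homogeneous system and $P=p^2$ otherwise. The joint position of two carriers $c,c'$ repeats after $\operatorname{lcm}(p(c),p(c'))\le P$ steps, which gives the following.

**Property 2.1.** *In any $P$ consecutive time steps, a carrier visits all sites of its route and meets all its neighbours.*

### 2.2 The Exploring Agent

The agent is deterministic and starts at time $0$ at the first site of some route. At each time it sees the identifiers of the carriers at its site, and the identifier of the site if there is one. It then either halts or makes one *move* with one of those carriers. It *explores* the system if, from every starting site, it visits all sites and halts.

A system $G$ is *feasible* if from every starting site some sequence of moves visits all sites. By Property 2.1, a system with a connected meeting graph is feasible. Let $\mathcal M(G)$ be the length of a shortest such sequence from the worst starting site. A lower bound on $\mathcal M(G)$ applies to every agent, whatever its knowledge and memory.

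## 3 Computability and Lower Bounds

Theorems 3.1–3.8 are numbered like their counterparts in [4].

### 3.1 Necessary Knowledge

We begin with part 1 of the Main Theorem. Both statements allow unlimited memory and hold within the class of homogeneous systems.

**Theorem 3.1.** *No algorithm explores all feasible anonymous systems with given $n\ge2$ and $k$.*

**Theorem 3.2.** *No algorithm explores all feasible systems with ids and given $k$.*

**Proof of both.** Give all $k$ carriers the route $\langle x_1,\dots,x_n\rangle$. A correct algorithm halts after some number $T$ of moves. Now change the common route to

$$\langle (x_1,\dots,x_{n-1})^{T+1},x_n\rangle\ \text{ (anonymous case)},\qquad \langle (x_1,\dots,x_n)^{T+1},x_{n+1}\rangle\ \text{ (case with ids)},$$

where the exponent denotes repetition. The agent has the same initial knowledge and makes the same observations up to time $T$. It therefore halts at time $T$, before reaching the last site of the route. $\square$

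### 3.2 Lower Bounds on the Number of Moves

Each column of the table rests on one lemma.

**Lemma 1.** *Suppose that all $k$ routes have period $p$ and the same first entry, and that the last entry of each occurs at no other position of any route. Then the system is feasible and $\mathcal M\ge kp-1$.*

**Proof.** All carriers meet at time $0$, so the system is feasible. The $k$ last entries can be visited only at the times $p-1,2p-1,\dots$, and only one at a time. $\square$

**Lemma 2.** *Suppose that the carriers are $c_0,\dots,c_r$ with $r\ge1$, and that for some $D$ and every $i\ge1$:*

1. *$c_i$ meets $c_0$ and no other carrier;*
2. *$c_i$ has a private site $u_i$;*
3. *if $c_i$ meets $c_0$ at time $t$ but not at time $t+1$, their next meeting is at time $t+D$.*

*Call the $D$ moves of $c_i$ in (3) an excursion. Then the system is feasible. To visit all sites, an agent starting with $c_0$ must complete $r-1$ excursions and follow another as far as its site $u_i$. In particular, $\mathcal M>(r-1)D$.*

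**Proof.** The meeting graph is a star, so the system is feasible. The agent is with $c_0$ at time $0$, and it can board or leave $c_i$ only when $c_i$ meets $c_0$. When it visits $u_i$, it has therefore ridden $c_i$ since their previous meeting, and it must continue until their next meeting unless it halts. This gives one excursion for each $i$. These excursions share no move, and only the last can be cut short. $\square$

It remains to choose the routes.

#### 3.2.1 Arbitrary Routes

**Theorem 3.3.** *If $k<n\le k(p-1)+1$, there is a feasible homogeneous system with $n$ sites, $k$ carriers and period $p$ such that $\mathcal M\ge kp-1$.*

**Proof.** Start every route at a site $h$, and end the $i$-th at a site $u_i$. Place the other $n-k-1$ sites in the $k(p-2)$ free positions, and put $h$ in any position left over. Apply Lemma 1. $\square$

In [4] it is assumed that $k\le n/3$, $k-1\le p$ and $n\le(k-1)p$. These conditions imply ours. They also show that the bound $(k-2)(p+1)+\lfloor n/(k-1)\rfloor$ stated there is at most $kp-1$.

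**Theorem 3.4.** *If $3\le k\le p+1$ and $2k\le n\le k(p-1)$, there is a feasible heterogeneous system with $n$ sites, $k$ carriers and largest period $p$ such that*
$$\mathcal M\ge (k-2)p(p-1)+2p-3.$$

**Proof.** Give $c_0$ period $p-1$ and put a site $h$ in its last position. For $1\le i<k$, give $c_i$ period $p$, with $h$ in position $i\bmod p$ and a site $u_i$ in position $i-1$. Each route has $p-2$ free positions. Split the other $n-k$ sites into $k$ nonempty groups of size at most $p-2$, and fill each route with its own group, repeating sites if necessary.

The routes share only $h$, and no two of $c_1,\dots,c_{k-1}$ are there together. By the Chinese remainder theorem, each of them meets $c_0$ exactly once every $D=p(p-1)$ steps. So Lemma 2 applies with $r=k-1$. No excursion starts before time $p-2$, and the last one needs $p-1$ moves to get from $h$ to its site $u_i$. $\square$

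The bound in [4] has $\lfloor (n-2)/(k-1)\rfloor-1$ in place of $2p-3$, which is no larger when $n\le k(p-1)$.

**Remark 1.** The hypotheses in [4] imply ours, except that they allow some triples with $n>k(p-1)$, such as $(n,k,p)=(9,3,3)$. No feasible heterogeneous system has such parameters. Indeed, by feasibility, the routes in any component $K$ of the meeting graph cover all sites. Adding them one at a time along a spanning tree gives $n\le 1+\sum_{c\in K}(p(c)-1)$. Extend the sum to all carriers. Since some period is less than $p$, we get $n\le k(p-1)$.

#### 3.2.2 Simple Routes

Long simple routes come from Euler tours.

**Theorem 3.5.** *If $k\le n-2$, there is a feasible homogeneous system with $n$ sites and $k$ simple routes such that $\mathcal M\ge k(n-k)(n-k-1)$.*

**Proof.** Let $m=n-k$, and let $w$ list the $m(m-1)$ successive vertices of an Euler tour of the complete loopless digraph on $m$ sites. With $k$ further sites $u_i$, the routes $\langle w,u_i\rangle$ are simple and have period $m(m-1)+1$. Apply Lemma 1. $\square$

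For $n\ge4$ and $k\le n/2$ this is at least $kn(n-2)/4$, which exceeds the bound $kn(n-8)/8$ of [4].

In the heterogeneous case we give each site two coordinates. The first keeps $c_1,\dots,c_{k-1}$ apart from one another, and the second keeps them apart from $c_0$.

**Theorem 3.6.** *If $3\le k\le n/3$, there is a feasible heterogeneous system with $n$ sites and $k$ simple routes such that*
$$\mathcal M>\tfrac14(k-2)(n-k-3)^4.$$

**Proof.** Let $m=\lfloor (n-k)/2\rfloor\ge k$ and $\mu=m(m-1)$. Consider the digraph on $\mathbb Z_m\times\mathbb Z_4$ with an arc $(x,j)\to(y,j+1)$ whenever $x\ne y$. All in-degrees and out-degrees equal $m-1$. It is connected, since for $m\ge3$ any two vertices with the same $j$ have a common out-neighbour. An Euler tour starting at $j=0$ gives a cyclic sequence $w_0,\dots,w_{4\mu-1}$ in $\mathbb Z_m$ such that $w_t\ne w_{t+1}$ and the triples $(w_t,w_{t+1},t\bmod4)$ are distinct.

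Let $b_0,b_1,\dots$ repeat the pattern $0,0,1,1$, the binary de Bruijn sequence of order two [2]. The pair $(b_t,b_{t+1})$ determines $t\bmod 4$. On the sites $\mathbb Z_m\times\{0,1\}$, define

$$\pi(c_0)=\big\langle (w_t,\,1-b_t)\big\rangle_{0\le t<4\mu-4},\qquad \pi(c_i)=\big\langle (w_t+i,\,b_t)\big\rangle_{0\le t<4\mu}\quad(1\le i<k).$$

So far no two carriers meet. The carriers $c_1,\dots,c_{k-1}$ always differ in the first coordinate. They always differ from $c_0$ in the second, because both periods are multiples of $4$.

Now overwrite a few entries with new sites. Put $h$ in position $0$ of $\pi(c_0)$. For $i\ge1$, put $h$ and $u_i$ in positions $4i$ and $4i+1$ of $\pi(c_i)$. If $n-k$ is odd, also put $u_0$ in position $1$ of $\pi(c_0)$. Each old site occurred $2(m-1)\ge4$ times in $\pi(c_1)$, so none disappears, and there are exactly $n$ sites.

Each route is simple. A new site occurs in it at most once, so the arcs at new sites are neither loops nor repeated. These include the arc that closes $\pi(c_0)$. Any other arc, leaving position $t$, is not a loop because $w_t\neq w_{t+1}$. It determines $(w_t,w_{t+1},t\bmod 4)$, and hence $t$.

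Meetings can occur only at $h$, and no two of $c_1,\dots,c_{k-1}$ are there together. Carrier $c_i$ meets $c_0$ exactly at the times $4s$ with $s\equiv i\pmod\mu$ and $s\equiv0\pmod{\mu-1}$. By the Chinese remainder theorem, Lemma 2 applies with $r=k-1$ and

$$D=4\mu(\mu-1)\ge4(m-1)^4\ge\tfrac14(n-k-3)^4.\qquad\square$$

The range in [4] is $n\ge36$ and $4\le k\le n/6-2$. There $n-k-3\ge4n/5$, so $\mathcal M>(k-2)n^4/10$. This exceeds the stated bound $(k-3)(n^2-2n)^2/16$.

#### 3.2.3 Circular Routes

**Theorem 3.7.** *If $k<n$, there is a feasible homogeneous system with $n$ sites and $k$ circular routes such that $\mathcal M\ge2k(n-k)-1$.*

**Proof.** Let $m=n-k$. For $1\le i\le k$, the route $\langle x_m,\dots,x_2,x_1,x_2,\dots,x_m,u_i\rangle$ traverses a path once in each direction and has period $2m$. Apply Lemma 1. $\square$

For $k\le n/2$ this is at least $kn-1$, which exceeds the bound $n(k-1)$ of [4].

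**Theorem 3.8.** *If $2\le k<n$, there is a feasible heterogeneous system with $n$ sites and $k$ circular routes such that*
$$\mathcal M>\tfrac12(k-2)\big(n-\lceil k/2\rceil\big)^2.$$

**Proof.** Let $r=\lceil k/2\rceil$ and $q=n-r$, so that $q\ge\max\{r,2\}$. Let $\pi(c_0)=\langle x_0,\dots,x_{q-1}\rangle$. For $1\le i\le r$, let $c_i$ follow the cycle $\langle x_0,\dots,x_{q-1},u_i\rangle$, starting from position $i$. These $r$ carriers are always in different positions, so they never meet one another.

Suppose that $c_i$ begins a lap at $x_0$ at time $t$. If $q$ divides $t$, it travels with $c_0$ from $x_0$ to $x_{q-1}$. Otherwise it does not meet $c_0$ during this lap. A lap takes $q+1\equiv1\pmod q$ steps, so exactly every $q$-th lap is shared. Lemma 2 therefore applies with $D=q(q+1)-(q-1)=q^2+1$, and gives $\mathcal M>(r-1)q^2\ge\frac12(k-2)q^2$.

Finally, add $k-r-1$ carriers with the same route as $c_0$. They give the agent no new moves. $\square$

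For $k\le\epsilon n$ with $\epsilon<1$ we have $q\ge(1-\epsilon)n$. Our bound is then at least twice the bound $\frac14(1-\epsilon)^2n^2(k-2)$ of [4].

## 4 Optimal Explorations

Both algorithms use the following depth-first search of the meeting graph. It is a pared-down form of the second algorithm of [4]. Here $c$ is the agent's current carrier, chosen at time $0$ among those present. The counter $s$ holds the number of moves since the last switch of carrier.

> **Search**$(W)$
>
> Erase all marks. Mark $c$, call it the *root*, and set $s:=0$. Then repeatedly apply the first applicable rule.
>
> 1. If an unmarked carrier $c'$ is present: mark it, set $\mathit{parent}(c'):=c$, switch to $c'$, and set $s:=0$.
> 2. If $s\ge W$, $c$ is not the root, and $\mathit{parent}(c)$ is present: switch to $\mathit{parent}(c)$ and set $s:=0$.
> 3. If $s=2W$, or if $s=W$ and $c$ is the root: return.
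> 4. Otherwise: move with $c$ and set $s:=s+1$.

**Lemma 3.** *Search$(W)$ returns after fewer than $4kW$ moves. If $W\ge P$ and the system is feasible, it visits every site and makes at most $(3k-2)W$ moves.*

**Proof.** Rule 1 goes down one edge of the tree of parent pointers, and is used at most $k-1$ times. Rule 2 goes up one edge, so it too is used at most $k-1$ times. The switches thus cut the execution into at most $2k-1$ *rides*, each of at most $2W$ moves. This proves the first claim.

Now let $W\ge P$, and consider a ride on $c$ that reaches $s=W$. By Property 2.1, the agent has visited all sites of $\pi(c)$, and has met all neighbours of $c$ and found them marked. Call $c$ *finished*. Rule 1 can no longer end this ride. If $c$ is not the root, Property 2.1 shows that rule 2 ends it before $s=2W$.

Hence the search returns at the root, with $s=W$. To get back there, it must have left every other marked carrier by rule 2. So all marked carriers are finished, and they form a whole component of the meeting graph. No sequence of moves from the agent's starting site leaves this component. By feasibility its routes cover all sites, and so all sites have been visited.

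A ride ended by rule 1 has fewer than $W$ moves, one ended by rule 2 has fewer than $2W$, and the last has $W$. The total is at most $(k-1)W+2(k-1)W+W=(3k-2)W$. $\square$

In the memory bounds below, as in [4], identifiers of carriers and sites take $O(\log k)$ and $O(\log n)$ bits respectively.

### 4.1 Anonymous Systems

Given $B\ge p$, put $B'=B$ if the system is known to be homogeneous, and $B'=B^2$ otherwise.

**Theorem 4.1.** *An agent that knows $B$ can explore every feasible system in at most $(3k-2)B'$ moves, using $O(\log B+k\log k)$ bits.*

**Proof.** Run Search$(B')$ and halt. Since $B'\ge P$, Lemma 3 applies. The agent stores only the marks, the parent pointers, $B'$ and $s$. $\square$

### 4.2 Systems with Distinct Ids

Theorem 4.1 also applies when sites have ids. The remaining case is that only $n$ is known.

**Theorem 4.2.** *An agent that knows $n$ can explore every feasible system with ids in fewer than $16kP$ moves, using $O(n\log n+\log p)$ bits.*

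**Proof.** Run Search$(1)$, Search$(2)$, Search$(4),\dots$, recording the sites visited, and halt as soon as $n$ have been seen. Let $W<2P$ be the least power of two with $W\ge P$. By Lemma 3, the agent halts by the end of Search$(W)$, after fewer than $4k(1+2+\dots+W)<16kP$ moves. It stores the visited sites and the data of one search. $\square$

This agent need not know whether the system is homogeneous.

Theorems 4.1 and 4.2 prove part 2 of the Main Theorem. Since $p=O(n^2)$ for simple routes and $p=O(n)$ for circular ones, they give all six upper bounds in the table. Theorems 3.3–3.8 give the matching lower bounds. This proves part 3 and completes the proof of the Main Theorem.

**Remark 2.** For the algorithm with ids, [4] reports $O(n\log n)$ bits, which leaves out the move counter. This agrees with Theorem 4.2 for simple routes. For arbitrary routes, no algorithm can avoid the term $\log p$.

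To see this, take an agent designed for $n=4$ with $N$ memory states in all, including any clock and an absorbing halting state. Run it on the two routes $\langle x,y_1\rangle$ and $\langle x,y_2\rangle$. Its state $\sigma_j$ at time $2j$ determines $\sigma_{j+1}$. So from some index $a<N$ on, these states repeat with some period $\lambda\le N$.

Choose a multiple $\ell$ of $\lambda$ with $N<\ell\le2N$, and write each route out $\ell$ times. On a carrier that the agent does not take in state $\sigma_a$, overwrite position $2a+1$ with a new site $z$. The result is a feasible system with four sites and period $p=2\ell\le4N$. Whenever that carrier leaves for $z$, the agent is in state $\sigma_a$, so its observations are unchanged and it never visits $z$. An agent that succeeds for all periods up to $p$ therefore needs $\Omega(\log p)$ bits.
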